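\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Coherent resonance at the localization transition in the Mermin and spin-boson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which environments allow a two level system to localize while keeping a sharp coherent resonance, as it does in the Mermin model. For any bath of spins and oscillators we prove a bound on the width of the resonance, valid at all couplings including the critical one. When the bath frequencies and couplings are bounded, the vanishing of this bound is necessary as well as sufficient. Some monochromatic baths fail the criterion, and some power law baths meet it. For oscillator baths we also prove that the spectrum of the two level system determines the spectral density, at any coupling. A sequence of discrete baths can therefore reproduce a spin-boson model only if its spectral density converges to that of the model.
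\end{abstract}

\maketitle

\section{Introduction}

A two level system coupled to an environment is the simplest setting in which the loss of coherence can be compared with the breaking of a symmetry. In the ohmic spin-boson model these happen in sequence, the resonance being overdamped well before the system localizes \cite{leggett}.

Levine and Muthukumar \cite{lm} found different behavior in the model of Mermin \cite{mermin}, whose environment consists of $N$ identical spins. Diagonalizing finite systems, they saw the coherent peak pass through the transition and give up its weight gradually to a peak at zero frequency. They associated this with the monochromatic bath, and asked when an environment is featureless enough to behave like that of the spin-boson model.

Both models have been studied further. Garmon, Ribeiro and Mosseri \cite{garmon} obtained the limiting density of states of the Mermin model, and the corresponding transition for one slow oscillator is well understood \cite{bakemeier,hwang}. For sub-ohmic baths, oscillations in the localized phase were found numerically by Anders, Bulla and Vojta \cite{anders} and by Kast and Ankerhold \cite{kast}. The latter also obtained an increasingly sharp resonance at small bath exponent within the noninteracting blip approximation. Variational treatments are given in \cite{chin,barberena}. Rigorous work based on the Ising representation has established the transition itself \cite{spohn,betz}. We are not aware of a criterion, for general baths, that decides whether the resonance stays sharp.

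Here we prove such a criterion. A single explicit quantity $v$, which for oscillators is the sum of the squared couplings, bounds the mean square width of the resonance on both sides of the transition and at the critical point. For baths with bounded frequencies and couplings, and unless the spin freezes altogether, {\em the inelastic spectrum reduces to one sharp line if and only if $v\to0$}. The number of distinct bath frequencies plays no role. For oscillator baths we go further and show that {\em the spectrum of the spin determines the spectral density of the bath}. This answers the question of \cite{lm} for such baths, subject to qualifications listed at the end of the paper.

Section \ref{suff} defines the model and bounds the width. Section \ref{nec} proves the converse. Section \ref{inv} treats the reconstruction of the bath and applies it to power law spectra, and section \ref{concl} collects what remains open.

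\section{Spin dynamics of the generalized Mermin model}
\label{suff}

We consider the Hamiltonian
\begin{gather}
H=-\frac{\Delta}{2}\sigma_x+\frac12\sigma_zX+H_B, \label{ham}\\
X=\sum_j\lambda_jx_j,\qquad H_B=\sum_j\omega_jb_j^\dagger b_j, \nonumber
\end{gather}
where $x_j=b_j+b_j^\dagger$ and $\Delta,\omega_j,\lambda_j>0$. Each $b_j$ is either a boson annihilation operator or the lowering operator of a spin-1/2. The sums are finite, and infinite baths are reached through sequences of finite ones, labeled by $n$. The Mermin model has $N$ spins with $\lambda_j=\lambda/2N$ and $\omega_j=\omega/2N$.

The ground state $\psi$ is unique, by the Perron--Frobenius theorem in the basis diagonalizing $\sigma_z$ and the $x_j$. It is therefore an eigenvector of the parity $\sigma_x(-1)^{\sum b_j^\dagger b_j}$. Put $K=H-E_0$, and let $\mu$ be the spectral measure of $K$ in the vector $\sigma_z\psi$. The susceptibility $\chi''(\nu)$ of \cite{lm} is $\pi\mu/4$ for $\nu>0$, and the imaginary time correlation function is $C(t)=\int e^{-\nu|t|}d\mu$. Since $K\sigma_z\psi=i\Delta\sigma_y\psi$, we have the sum rules
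\be
\int d\mu=1,\quad \bar\nu\equiv\int\nu\,d\mu=\Delta\<\sigma_x\>,\quad \int\nu^2d\mu=\Delta^2.
\label{sum}
\ee
We say that a sequence has a {\em Mermin spectrum} if, weakly,
\be
\mu_n\to(1-Z)\delta_0+Z\delta_\Omega,\qquad 0<Z\le1,\quad\Omega>0.
\label{two}
\ee
The system is localized when $Z<1$.

The candidate for $\Omega$ comes from mean field theory. For $0\le m\le1$, let $\epsilon_j=\omega_j$ for an oscillator and $\epsilon_j=(\omega_j^2+m^2\lambda_j^2)^{1/2}$ for a spin. Write $E_r=\sum\lambda_j^2/\omega_j$. If $E_r\le\Delta$, set $m=0$ and $\Omega=\Delta$. Otherwise define $m$ and $\Omega$ by
\be
\Omega=\frac{\Delta}{\sqrt{1-m^2}}=\sum_j\frac{\lambda_j^2}{\epsilon_j},
\label{gap}
\ee
which has exactly one solution by monotonicity in $m$. In both cases $\sum\lambda_j^2/\epsilon_j\le\Omega$. Finally, let
\be
v=\sum_j\lambda_j^2\,\frac{\omega_j}{\epsilon_j}\le\sum_j\lambda_j^2.
\ee
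Our first result is the following.

(A) {\em For every bath and every $\Delta$,}
\be
\frac1{\Delta^2}\int(\nu-\Omega)^2\,\nu^2d\mu\le2v.
\label{width}
\ee

To prove it, let $B=\Delta\sigma_x-\sigma_zX$, so that $H=H_B-B/2$ and $B^2=\Delta^2+X^2$. Since $\sigma_y$ anticommutes with $B$, we have $K\sigma_y\psi=\sigma_yB\psi$. The left side of (\ref{width}) is thus $\<(B-\Omega)^2\>$. We bound it by completing squares, in the spirit of the approximating Hamiltonian method \cite{bogolubov}:
\begin{align}
H={}&\frac{(B-\Omega)^2}{4\Omega}-\frac{\Delta^2}{2\Omega}\nonumber\\
&+\Big(H_B-\frac m2X\Big)-\frac{(X-m\Omega)^2}{4\Omega}.
\label{square}
\end{align}

Let $s_j=m\lambda_j/\epsilon_j$ and $c_j=\omega_j/\epsilon_j$. For an oscillator put $L_j=b_j-s_j/2$. For a spin put $L_j=(c_j|0\>-s_j|1\>)\<1|$. Here $|0\>$ and $|1\>$ are the lower and upper eigenstates of $\omega_jb_j^\dagger b_j-m\lambda_jx_j/2$, with phases such that $\<0|x_j|1\>=c_j$. In both cases
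\begin{gather*}
x_j=s_j+L_j+L_j^\dagger,\qquad [L_j,L_j^\dagger]\le c_j,\\
H_B-\frac m2X=e_0+\sum_j\epsilon_jL_j^\dagger L_j,
\end{gather*}
with $e_0$ a constant. For a spin, the commutator is the difference of two rank one projectors with overlap $s_j$, so its eigenvalues are $\pm c_j$.

Now $\sum\lambda_js_j=m\Omega$, and hence $X-m\Omega=L+L^\dagger$ with $L=\sum\lambda_jL_j$. The Schwarz inequality gives
\begin{align*}
(X-m\Omega)^2&\le4L^\dagger L+2[L,L^\dagger]\\
&\le4\Omega\sum_j\epsilon_jL_j^\dagger L_j+2v.
\end{align*}
Inserting this in (\ref{square}), and writing $E_{\rm mf}=e_0-\Delta^2/2\Omega$, we get
\be
H\ge\frac{(B-\Omega)^2}{4\Omega}+E_{\rm mf}-\frac{v}{2\Omega}.
\label{lower}
\ee
As a trial state take the common vacuum of the $L_j$, times the spin state with $\Delta\sigma_x-m\Omega\sigma_z=\Omega$. Its energy is $e_0+m^2\Omega/2-\Omega/2=E_{\rm mf}$. Thus $E_0\le E_{\rm mf}$, and the expectation of (\ref{lower}) in $\psi$ gives (\ref{width}).

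For $0<\delta\le\Omega/2$, Chebyshev's inequality turns (\ref{width}) into
\be
\mu\{\nu\ge\delta,\ |\nu-\Omega|\ge\delta\}\le\frac{8\Delta^2v}{\Omega^2\delta^2}.
\label{cheb}
\ee
Suppose that $\Delta$ is fixed, $v_n\to0$ and $\Omega_n\to\Omega$. The probability measures $\nu^2d\mu_n/\Delta^2$ then tend to $\delta_\Omega$, and (\ref{two}) holds with $Z=\Delta^2/\Omega^2$.

In the Mermin model $v\le\lambda^2/4N$. For $\Delta<\lambda^2/2\omega$, Eq.~(\ref{gap}) gives the known mean field splitting,
\[
\Omega^2=\frac{\lambda^2(\lambda^2+4\Delta^2)}{4(\lambda^2+\omega^2)}.
\]
This proves the survival of the peak seen in \cite{lm}, and shows that the broadening seen there vanishes as $N\to\infty$. Arbitrary disorder in the frequencies and couplings changes only the value of $\Omega$, as long as $v\to0$.

\section{Necessary condition for a Mermin spectrum}
\label{nec}

Let $\bar\epsilon_j$ be the value of $\epsilon_j$ at $m=1$, and define
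\be
D(t)=\sum_j\lambda_j^2\,(\omega_j/\bar\epsilon_j)^2\,e^{-\bar\epsilon_j|t|}.
\label{kernel}
\ee
For oscillators this is the correlation function of $X$ in the free bath. We prove two statements.

(B) {\em If a sequence has a Mermin spectrum, then $D_n(t)\to0$ for every $t>0$.} Nothing is assumed about the baths or about $\Delta_n$, so the resonance may lie arbitrarily far below the bare tunneling amplitude.

(C) {\em Let $\Delta$ be fixed, and let $\bar\epsilon_j\le w$ for all $j$ and $n$. The sequence has a Mermin spectrum if and only if $v_n\to0$ and $\Omega_n$ has a finite limit.}

We first deduce (C) from (B). Sufficiency was shown above. For necessity, note that $v\le\sum\lambda_j^2\le w\Omega$. If $\Omega_n\to\infty$ along a subsequence, (\ref{cheb}) and (\ref{sum}) would give $\mu_n\to\delta_0$. Hence $\Omega_n$ is bounded. Modes with $\epsilon_j\le\eta$ contribute at most $\eta\Omega_n$ to $v_n$. By the Schwarz inequality the others contribute at most
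\[
\frac w\eta\sum_j\lambda_j^2\frac{\omega_j}{\bar\epsilon_j}
\le\frac w\eta\big[w\Omega_ne^{w}D_n(1)\big]^{1/2}\to0.
\]
Since $\eta$ is arbitrary, $v_n\to0$. Then (A) identifies every limit point of $\Omega_n$ with the frequency in (\ref{two}).

The proof of (B) rests on a conflict between two properties of the imaginary time path of the spin. A single line makes the path Markovian, whereas a surviving kernel $D$ correlates its past directly with its future.

Consider paths $\sigma(t)=\pm1$ on $[-T,T]$. By the Feynman--Kac formula, their weight relative to the process that flips at rate $\Delta/2$ is $e^{W}$, where
\[
W[\sigma]=\sum_j\ln\Big\<\exp\Big(-\frac{\lambda_j}2\int\sigma(t)x_j(t)\,dt\Big)\Big\>_j.
\]
Here $x_j(t)$ is a stationary Ornstein--Uhlenbeck process for an oscillator, and flips at rate $\omega_j/2$ for a spin. Both have covariance $e^{-\omega_j|t|}$. As $T\to\infty$ the correlations of $\sigma$ tend to those of the ground state.

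The functional $W$ is defined for all $|\sigma(t)|\le1$. Its second derivative is $\frac14\sum\lambda_j^2\,{\rm Cov}(x_j(s),x_j(t))$, the covariance being taken in the field $f=-\lambda_j\sigma/2$. We claim that
\be
\frac{\delta^2W}{\delta\sigma(s)\,\delta\sigma(t)}\ge\frac14D(t-s).
\label{ferro}
\ee
For an oscillator the field does not affect the covariance. For a spin, let $u_\pm(t)$ be the average of $\exp\int_t^Tfx_j$ given $x_j(t)=\pm1$, and put $e^r=u_+/u_-$. The backward equation gives
\[
-\dot r=2f-\omega_j\sinh r,\qquad r(T)=0.
\]
Hence $|\sinh r|\le\lambda_j/\omega_j$, that is, $\cosh r\le\bar\epsilon_j/\omega_j$. The same holds for the analogous function $\tilde r$ built from $[-T,t]$. In the field, $x_j$ is a Markov process with flip rates $\omega_je^{\pm r}/2$ and mean $\tanh[(r+\tilde r)/2]$. Its covariance at $s<t$ is therefore
\[
\frac{\exp(-\int_s^t\omega_j\cosh r)}{\cosh^2[(r(s)+\tilde r(s))/2]}
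\ge\frac{\omega_j^2}{\bar\epsilon_j^2}\,e^{-\bar\epsilon_j(t-s)},
\]
which proves (\ref{ferro}).

Suppose now that $D_n(2\ell)\ge4\eta>0$ along a subsequence. Put $A_-=\int_{-\ell}^0\sigma$ and $A_+=\int_0^\ell\sigma$. For $0\le\theta\le\eta$, the functional $W-\theta A_-A_+$ still has nonnegative mixed derivatives.

The FKG inequality \cite{fkg} states that increasing functions are nonnegatively correlated under any weight $P$ on $\{\pm1\}^k$ with $P(\sigma\vee\tau)P(\sigma\wedge\tau)\ge P(\sigma)P(\tau)$. This condition holds when our paths are sampled on a time grid, and it survives fixing some of the spins. Refining the grid, we find that the law of $(A_-,A_+)$, conditioned on any values of finitely many spins $\sigma(t_i)$, satisfies
\be
{\rm Cov}_\theta(A_-,A_+)\ge0,\qquad0\le\theta\le\eta.
\label{fkg}
\ee
The subscript means reweighting by $e^{-\theta A_-A_+}$. Since $|A_\pm|\le\ell$, property (\ref{fkg}) is preserved by weak limits.

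Let $T\to\infty$, and then $n\to\infty$. The correlation functions are equicontinuous in time, because $\<(\sigma(t)-\sigma(0))^2\>=2-2C_n(t)$ and the $\mu_n$ are tight. Along a further subsequence they converge to those of a stationary $\pm1$ valued process with
\[
C(t)=1-Z+Ze^{-\Omega|t|}.
\]
The joint moments of $A_\pm$ and the $\sigma(t_i)$ also converge. So (\ref{fkg}) holds for this process, under any conditioning on finitely many spins that has positive probability.

We identify the process by reflection positivity \cite{os}. Let $\vartheta$ denote time reversal. On functions of the path at $t\ge0$, the form $(F,G)=\<F\,\vartheta G\>$ is positive semidefinite, since for each $n$ it is a Hilbert space inner product. Let $M$ be the infinite time average of $\sigma$. By the mean ergodic theorem it can be computed from either the past or the future. Moreover $\vartheta M=M$ and $\<M^2\>=\<M\sigma(t)\>=1-Z$. For $s,t\ge0$ it follows that
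\[
(\sigma(s)-M,\sigma(t)-M)=Ze^{-\Omega(s+t)}.
\]
Thus $F=\sigma(t)-M-e^{-\Omega t}(\sigma(0)-M)$ has $(F,F)=0$. By the Schwarz inequality, $F$ is orthogonal to every function of the past:
\[
\<\sigma(t)\,|\,\sigma(s),\,s\le0\>=M+e^{-\Omega t}(\sigma(0)-M).
\]
For a two valued variable this fixes the transition probabilities. Given $M$, the process is therefore the stationary two state Markov chain $P_M$ with mean $M$ and relaxation rate $\Omega$.

Since $Z>0$, the support of $M$ contains a point $M_0$ with $|M_0|<1$. Condition on $\sigma(0)=1$ and on values of $\sigma(R),\dots,\sigma(kR)$, of which $k_+$ are positive. As $R\to\infty$, the only effect of the distant spins is to reweight the law of $M$ by $(1+M)^{k_+}(1-M)^{k-k_+}$. Now let $k\to\infty$ with $k_+/k\to(1+M_0)/2$. The law of $M$ concentrates at $M_0$. Hence (\ref{fkg}) holds for $P_{M_0}$ conditioned on $\sigma(0)=1$.

Under this law $A_-$ and $A_+$ are independent, and neither is constant. Consequently
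\[
{\rm Cov}_\theta(A_-,A_+)=-\theta\,{\rm Var}A_-\,{\rm Var}A_++O(\theta^2),
\]
which is negative for small $\theta>0$. This contradicts (\ref{fkg}) and proves (B).

As an example, take $N$ spins of one fixed frequency, with $\lambda_j=\lambda/\sqrt N$. This bath is monochromatic and each spin is weakly coupled, yet by (B) it has no Mermin spectrum for any choice of $\Delta_n$.

\section{Inverse problem for the spin-boson model}
\label{inv}

From now on the bath consists of oscillators, with no bound on their frequencies. We fix a unit of time and put
\[
J=\sum_j\lambda_j^2\delta_{\omega_j},\qquad d\Gamma=\frac{dJ}{\omega(1+\omega)}.
\]
We regard $\Gamma$ as a measure on the compact interval $[0,\infty]$. A general {\em model} is a pair $(\Delta,\Gamma)$, with $\Gamma$ any finite positive measure on this interval.

The restriction of $\Gamma$ to $(0,\infty)$ defines the spectral density $J$. An atom $\gamma_0$ at zero is the reorganization energy of infinitely slow modes. An atom $\gamma_\infty$ at infinity represents infinitely fast modes, which supply the usual Franck--Condon factor \cite{leggett},
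\[
\Delta_r=\Delta e^{-\gamma_\infty/2}.
\]
A {\em spectrum} of $(\Delta,\Gamma)$ is any weak limit of $\mu_n$ for finite baths with amplitude $\Delta$ and $\Gamma_n\to\Gamma$ weakly. By (\ref{sum}), every model has at least one. The results of this section are as follows.

(D) {\em If $\mu$ is a spectrum of both $(\Delta,\Gamma)$ and $(\Delta',\Gamma')$, then}
\be
J=J',\qquad\Delta_r=\Delta_r',\qquad|\gamma_0-\gamma_0'|\le1/\chi,
\label{unique}
\ee
{\em where $\chi=\int d\mu/\nu$. In particular, $\gamma_0=\gamma_0'$ if $\mu$ has an atom at zero.}

(E) {\em For each $\Gamma$ and all but countably many $\Delta$, the model has exactly one spectrum.}

(F) {\em At fixed $\Delta$, Eq.~(\ref{two}) holds if and only if the masses of the $\Gamma_n$ are bounded and every limit point has}
\be
J=0,\qquad\Omega=\max(\Delta_r,\gamma_0),\qquad Z=\Delta_r^2/\Omega^2.
\label{class}
\ee

Statement (D) is analogous to Henderson's theorem that the pair correlation of a classical fluid determines its pair potential \cite{henderson}, and we use the same variational idea. A Hohenberg--Kohn theorem for static fields in the one mode model is given in \cite{bakkestuen}. What we need in addition is a strict form of convexity that is uniform in the number of modes.

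Introduce
\begin{gather*}
p=-E_0-E_r/4,\qquad\Lambda=\Gamma-2\ln(\Delta/2)\,\delta_\infty,\\
Q(t)=\int\frac{1+\omega}{\omega}(1-e^{-\omega t})\,d\Gamma,\\
\phi(t)=Q(t)-2\ln(\Delta/2),\\
g_\mu(\omega)=\int\frac{\nu(1+\omega)}{\nu+\omega}\,d\mu(\nu).
\end{gather*}
The last integrand is taken to vanish at $\nu=0$, and lies between $1$ and $\nu$. Thus $g_\mu$ is continuous on $[0,\infty]$, with $g_\mu(0)=1-\mu\{0\}$ and $g_\mu(\infty)=\bar\nu$. Comparison with $\Delta=0$ shows that $0\le p\le\Delta/2$. For a function $q$, define
\[
d(q)=\int|q(t_2-t_1)+q(t_3-t_2)-q(t_3-t_1)|\,d^3t,
\]
the integral running over $0<t_1<t_2<t_3<1$. We claim that any two finite baths satisfy
\be
p'\ge p-\frac14\int g_\mu\,d(\Lambda'-\Lambda)+c\,d(\phi'-\phi)^2.
\label{convex}
\ee
Here $c>0$ depends only on an upper bound $a$ for $Q(1)+2|\ln(\Delta/2)|$ in the two models.

To derive (\ref{convex}) we use the Ising representation \cite{leggett,spohn} on a circle of integer length $\beta$:
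\begin{gather*}
p=\lim_{\beta\to\infty}\frac1\beta\ln\int{\cal D}\sigma\,e^{-U},\\
U=\frac18\iint D_\beta(t-s)[1-\sigma(t)\sigma(s)]-n_f\ln\frac\Delta2.
\end{gather*}
Here $n_f$ is the even number of flips, ${\cal D}\sigma$ is Lebesgue measure on the ordered flip times, and $D_\beta(t)=\sum_{l\in\mathbb Z}D(t+l\beta)$. Put $\delta U=U'-U$ and $U_\theta=U+\theta\,\delta U$. For $0\le\theta\le1$, $U_\theta$ again belongs to a finite bath and obeys the same bound $a$. Taylor's formula gives
\be
\ln\frac{\int e^{-U'}}{\int e^{-U}}=-\<\delta U\>_0+\int_0^1(1-\theta)\,{\rm Var}_\theta(\delta U)\,d\theta.
\label{taylor}
\ee
We have $\<n_f\>_0/\beta\to\Delta\<\sigma_x\>/2=\bar\nu/2$ and $\int_0^\infty D(1-C)\,dt=\int g_\mu d\Gamma$, and likewise with $D'$ and $\Gamma'$. So $\<\delta U\>_0/\beta$ tends to $\frac14\int g_\mu\,d(\Lambda'-\Lambda)$.

It remains to bound the variance from below. We use test variables with zero conditional mean, a device familiar from pseudolikelihood estimates for Ising models \cite{chatterjee}. Fix $\theta$ and suppress it in the notation. Divide the circle into unit intervals $I_i$, and call $I_i$ {\em even} if it contains an even number of flips. This has probability at least $1/2$, because thermal imaginary time autocorrelations are nonnegative.

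For an even interval, let $\tau=\sigma^{(i)}$ be the path with the flips in $I_i$ removed, and put $V_i=U(\sigma)-U(\tau)$. Let $\tau_{12}$ be $\tau$ with its sign reversed on $(t_1,t_2)\subset I_i$. Then
\begin{align}
V_i(\tau_{12})={}&\frac12\int_{t_1}^{t_2}\!dt\int_{s\notin(t_1,t_2)}\!ds\,D_\beta(t-s)\tau(t)\tau(s)\nonumber\\
&-2\ln(\Delta/2).
\label{blip}
\end{align}
For constant $\tau$, call the first term $Q_\beta(t_2-t_1)$ and the whole expression $\phi_\beta(t_2-t_1)$. Unfolding the circle shows that $Q_\beta\le Q$ and $Q_\beta\to Q$. For general $\tau$ we therefore have $|V_i(\tau_{12})|\le a$, and
\be
V_i(\tau_{12})=\phi_\beta(t_2-t_1)-\int_{t_1}^{t_2}h(t)\,dt,
\label{additive}
\ee
where $h$ is fixed by the path outside $I_i$. With any even number of flips in $I_i$, the part of $V_i$ involving $D_\beta$ is at least $-Q(1)$. The conditional partition function ${\cal N}_i=\int e^{-V_i}$ is thus at most $z=e^a\cosh e^{a/2}$.

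Let $q_\beta$ be the difference of the functions $\phi_\beta$ at $\theta=1$ and $\theta=0$. Let $\varsigma(t_1,t_2,t_3)$ be the sign of the expression inside the absolute value in $d(q_\beta)$. For a function $F$ of the path, define
\[
{\cal L}_iF=\int\varsigma\,[F(\tau_{12})+F(\tau_{23})-F(\tau_{13})-F(\tau)]\,d^3t,
\]
with $t_1<t_2<t_3$ in $I_i$. This vanishes if $F$ does not depend on the interior of $I_i$. The integrals of $h$ in (\ref{additive}) cancel in the bracket, so that ${\cal L}_i\,\delta U=d(q_\beta)$ for every outside path. Integrating out one time in each term, we can write
\[
{\cal L}_iF=y_0F(\tau)+\int y(t_1,t_2)F(\tau_{12})\,dt_1dt_2,
\]
with $|y_0|,|y|\le1$.

Set $Y_i=y_0$ if $I_i$ contains no flip, $Y_i=ye^{V_i}$ if it contains exactly two, and $Y_i=0$ otherwise. Then $|Y_i|\le e^a$, and
\[
\<Y_iF\>=\<1_{\{I_i\ {\rm even}\}}\,{\cal L}_iF/{\cal N}_i\>.
\]
For $Y=\sum Y_i$ this gives $\<Y\>=0$ and $\<Y\delta U\>\ge\beta\,d(q_\beta)/2z$. It also gives, for $k\ne i$,
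\[
\<Y_iY_k\>=\<Y_i\,[Y_k(\sigma)-Y_k(\sigma^{(i)})]\>.
\]
By (\ref{blip}), the bracket is at most $e^a\int_{I_i}\int_{I_k}D_\beta$ in modulus. These double integrals sum over $k\ne i$ to $2Q_\beta(1)\le2a$. Hence $\<Y^2\>\le\beta e^{2a}(1+2a)$, and
\[
{\rm Var}(\delta U)\ge\frac{\<Y\delta U\>^2}{\<Y^2\>}\ge\frac{\beta\,d(q_\beta)^2}{4z^2e^{2a}(1+2a)}.
\]
Together with (\ref{taylor}), this proves (\ref{convex}).

We next extend (\ref{convex}) to general models. Take $\Gamma_n\to\Gamma$ with $\mu_n\to\mu$, and $\Gamma'_l\to\Gamma'$. By the last sum rule in (\ref{sum}), $g_{\mu_n}(\omega)\to g_\mu(\omega)$ for $0<\omega\le\infty$. The integrand defining $g_\mu$ is nonnegative and jointly lower semicontinuous, so
\[
\liminf_n\int g_{\mu_n}d\Gamma_n\ge\int g_\mu d\Gamma.
\]
Also $\phi_n\to\phi$ boundedly on $(0,1]$. Letting first $n\to\infty$ and then $l\to\infty$, we obtain (\ref{convex}) with $\liminf p_l'$ and $\limsup p_n$ in place of $p'$ and $p$. The case $\Lambda'=\Lambda$, applied to arbitrary subsequences, shows that $p_n$ converges to a number $p(\Lambda)$ depending only on $\Lambda$. Thus (\ref{convex}) holds for any two models and any spectrum $\mu$ of the unprimed one.

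Suppose that $d(q)=0$ for $q=\phi'-\phi$. Then $q(s)+q(t)=q(s+t)$ for $s+t<1$, so $q$ is proportional to $t$ on $(0,1)$. By analyticity this holds for all $t>0$. Since $\ddot\phi=-\int e^{-\omega t}dJ$, uniqueness of the Laplace transform gives $J=J'$. The vanishing of $q(0^+)$ gives $\Delta_r=\Delta_r'$. If $\mu$ is a spectrum of both models, we add (\ref{convex}) to the same inequality with the models exchanged, and find $d(q)=0$. This proves the two equalities in (\ref{unique}).

Inequality (\ref{convex}) also decides when the spin freezes. Taking the primed bath to be empty, with $\Delta'=\Delta$, gives
\be
\Gamma[0,\infty]\int\min(1,\nu)\,d\mu\le2\Delta.
\label{frozen}
\ee
So $\mu_n\to\delta_0$ if the mass of $\Gamma_n$ diverges. On the other hand, $\delta_0$ is not a spectrum of any model. If it were, $g_\mu=0$ would give $p(\Lambda+\delta_1)>p(\Lambda)$, while the exchanged inequality gives $p(\Lambda)\ge p(\Lambda+\delta_1)$.

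To finish (D), let $\Lambda'=\Lambda+\gamma\delta_0$ with $\gamma>0$, and write $\mu_0=\mu\{0\}$. The two inequalities together give
\be
p(\Lambda')-p(\Lambda)=-\gamma(1-\mu_0)/4.
\label{affine}
\ee
Take finite approximations to the unprimed model with $\mu_n\to\mu$, and add one oscillator with $\lambda^2/\omega=\gamma$ and $\omega\to0$. A coherent state of this oscillator produces a term $-h\sigma_z/2$ at the energy cost $h^2/4\gamma$. For the rest of the system use
\[
\Psi=\psi+\frac h2(K+u)^{-1}\sigma_z\psi,\qquad u>0.
\]
With $G_n(u)=\int d\mu_n/(\nu+u)$, parity gives
\[
\<\Psi|K+u-h\sigma_z/2|\Psi\>=u-h^2G_n(u)/4.
\]
Choose $h^2=4u/G_n(u)$. The enlarged system then has ground state energy at most $E_0-u+u/\gamma G_n(u)$. In the limit, (\ref{affine}) yields
\[
\frac{\gamma\mu_0}4\ge u-\frac{u}{\gamma G(u)}\qquad\text{for all }u>0.
\]
Since $\mu\ne\delta_0$, we have $G(u)>\mu_0/u$. If $\mu_0>0$, the choice $u=\gamma\mu_0/2$ violates the inequality. So $\mu_0=0$ and $\gamma G(u)\le1$, and $u\to0$ gives $\gamma\chi\le1$. This completes (D).

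For (E) we adapt an argument of Lebowitz \cite{lebowitz}. By (\ref{convex}), $p$ is convex in $\ln\Delta$, and hence differentiable outside a countable set. Fix a point of differentiability. There (\ref{convex}) shows that all spectra have the same $\bar\nu$.

Lebowitz's inequality concerns two zero field Ising ferromagnets, the second of which, marked by a star, has the larger pair couplings. For any products of spins $\sigma_A$ and $\sigma_B$,
\[
|\<\sigma_A\>^*\<\sigma_A\sigma_B\>-\<\sigma_A\>\<\sigma_A\sigma_B\>^*|\le\<\sigma_B\>^*-\<\sigma_B\>.
\]
By time discretization it applies to the baths $\Gamma_n$ and $\Gamma_n+\eta\delta_\omega$, with $0<\omega<\infty$. Take $\sigma_A=\sigma(0)\sigma(t)$ and $\sigma_B=\sigma(t)\sigma(t+s)$. Dividing by $s$ and letting $s\to0$ gives $|C^*\dot C-C\dot C^*|\le\bar\nu-\bar\nu^*$. We integrate the derivative of $C^*/C$, using that $C$ decreases and, by Jensen's inequality, $C(t)\ge e^{-\Delta t}$. The result is
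\be
|C^*(t)-C(t)|\le t\,e^{\Delta t}(\bar\nu-\bar\nu^*).
\label{leb}
\ee

Given a spectrum $\mu$ of $(\Delta,\Gamma)$, we obtain in this way a spectrum $\mu^\eta$ of $(\Delta,\Gamma+\eta\delta_\omega)$ obeying (\ref{leb}). By a diagonal argument, every limit point of $\mu^\eta$ as $\eta\to0$ is a spectrum of $(\Delta,\Gamma)$. Hence $\bar\nu^*\to\bar\nu$, and (\ref{leb}) gives $\mu^\eta\to\mu$. But (\ref{convex}) implies
\[
g_{\mu^\eta}(\omega)\le\frac4\eta\,[p(\Lambda)-p(\Lambda+\eta\delta_\omega)]\le g_\mu(\omega).
\]
So $g_\mu(\omega)$ is a one sided derivative of $p$, and depends only on $\Lambda$. It determines the Stieltjes transform of $\mu$, and (E) follows.

For (F), consider a model with $J=0$. It has the same $\Lambda$ as $(\Delta_r,\gamma_0\delta_0)$, which is the limit of a single oscillator with $\lambda^2/\omega=\gamma_0$ and $v=\gamma_0\omega\to0$. By section \ref{suff}, this limit has the spectrum (\ref{two}) with the parameters (\ref{class}), and $E_0-E_{\rm mf}\to0$. The latter gives
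\[
p=\begin{cases}\Delta_r/2-\gamma_0/4,&\gamma_0\le\Delta_r,\\ \Delta_r^2/4\gamma_0,&\gamma_0\ge\Delta_r.\end{cases}
\]
This is differentiable in $\Delta_r$ everywhere, so by the proof of (E) there is no other spectrum. Sufficiency in (F) follows by compactness.

Conversely, assume (\ref{two}). By (\ref{frozen}) the masses of the $\Gamma_n$ are bounded. Any limit point shares a spectrum with the model $(\Omega\sqrt Z,\Omega\delta_0)$, so (D) gives $J=0$. The case just treated then gives the rest of (\ref{class}). These models also show that the last bound in (\ref{unique}) is attained, since all $0\le\gamma_0\le\Delta_r$ give the same spectrum, with $\chi=1/\Delta_r$.

We can now take up the question of \cite{lm}. Let $\mu$ be a spectrum of a spin-boson model, ohmic or otherwise, with spectral density $J$. Suppose that finite oscillator baths with a fixed tunneling amplitude have $\mu_n\to\mu$. By (\ref{frozen}) and (D),
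\be
\sum_j\lambda_j^2f(\omega_j)\to\int f\,dJ
\label{featureless}
\ee
for every continuous $f$ with compact support in $(0,\infty)$. Thus no structure of the bath that persists at a finite frequency can be hidden by strong coupling or by localization. Conversely, for all but countably many $\Delta$, weak convergence of $\Gamma_n$ is enough, however the individual modes are arranged.

Finally, consider a sequence of power law baths,
\[
dJ=2\alpha\,\omega_c^{1-s}\omega^s\,d\omega,\qquad0<\omega<\omega_c,\quad s>0,
\]
at fixed $\Delta$. A diagonal argument extends (F) to such sequences. Put $\omega_*=\min(\omega_c,\Delta)$ and
\[
{\cal E}=\int_0^\Delta\frac{dJ}\omega=\frac{2\alpha}s\,\omega_c^{1-s}\omega_*^s.
\]
{\em A localized Mermin spectrum results if and only if}
\be
\min(s,\omega_c/\Delta)\to0\quad\text{and}\quad{\cal E}\to\Omega>\Delta.
\label{power}
\ee
Indeed, for $Z<1$, (F) requires $\int_0^xdJ/\omega\to\Omega$ for all $x>0$. For $x\le\Delta$ this integral equals ${\cal E}\min(1,x/\omega_*)^s$, which forces ${\cal E}\to\Omega$ and $\min(s,\omega_*)\to0$. Under these two conditions the mass of $\Gamma$ above $\Delta$ tends to zero, since it vanishes for $\omega_c\le\Delta$ and is otherwise at most ${\cal E}s/[(1-s)\Delta]$. Hence $\Gamma\to\Omega\delta_0$, and $Z<1$ exactly when $\Omega>\Delta$. At fixed cutoff and small $s$, the frequency agrees with the estimate $2\alpha\omega_c/s$ obtained for nonequilibrium oscillations in \cite{kast}.

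\section{Conclusion}
\label{concl}

The coexistence of localization with a sharp resonance, found in \cite{lm} for a monochromatic bath, extends to every environment whose parameter $v$ vanishes while its mean field stays finite. For bounded frequencies and couplings these are the only such environments. For oscillators, the one further possibility is a set of infinitely fast modes, which renormalize $\Delta$. A power law bath belongs to this class when its exponent or its cutoff tends to zero.

Our reconstruction of the bath has three limitations. First, it is proved for oscillators at a fixed bare amplitude. This includes the ohmic model at any finite cutoff, but of our necessary conditions only (B) covers its scaling limit. Second, a static component below the threshold $1/\chi$ is left undetermined. This cannot be avoided for $J=0$, but we have not shown that such a component is always invisible. Third, (E) allows a countable set of amplitudes at which the energy is not differentiable. Raoufi's theorem for lattice Ising ferromagnets \cite{raoufi} suggests that this set is empty, which we have proved only for $J=0$.

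For a bath of strongly coupled spins, the influence on the system is no longer described by a spectral density. How much of such a bath can be recovered from the spectrum of the system spin remains an open question.

\end{document}
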